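\documentclass[aps,onecolumn,notitlepage]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Asymptotically maximal semi-device independent randomness from every pair of inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the min-entropy that a dimension witness can certify for all inputs of a
prepare-and-measure protocol simultaneously. For a qubit the best known value is
$0.3425$ bits. It is given by the $3\to1$ quantum random access code and is optimal
for binary outcomes. We construct qubit protocols with four outcomes which certify
$1.156$ bits, and show that no qubit protocol exceeds $1.737$ bits. In every dimension
$d\ge3$ we approach $\log_2\lfloor d^2/2-1\rfloor$ bits. For large $d$ we reach
$2\log_2d-O(1/d)$ bits, whereas $2\log_2d$ is the limit even for a single pair of
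inputs. The proofs are analytic and allow the devices to share classical randomness
with the adversary.
\end{abstract}
\maketitle

{\bf Introduction - } A string of numbers carries no evidence of its own
unpredictability, so this evidence has to come from the process which produced it. A
Bell test supplies it without any model of the devices \cite{Colbeck,Pironio}, at the
price of distributing entanglement. The semi-device independent approach
\cite{PB,Li11} needs only a source and a detector, together with a bound $d$ on the
dimension of the system sent between them.

Li {\it et al}.\ \cite{Li12} analyzed the protocols of this kind based on $n\to1$
quantum random access codes (QRACs). Their figure of merit is the min-entropy of the
outcome for the least favorable pair of inputs. They computed it numerically for
$n\le5$, found the largest value, $0.3425$ bits, at $n=3$, and asked whether better
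protocols exist. Mannalath and Pathak \cite{MP} showed that this value is optimal for
qubits and binary outcomes, and posed the problem for more outcomes and higher
dimensions.

More is known when the randomness is drawn only from selected inputs. Non-projective
measurements can be certified \cite{Tavakoli,Navascues}, and they yield more than one
bit from a qubit \cite{MGB}. Recently Roch i Carceller and Chaves \cite{RC} obtained
the maximum, $2\log_2d$ bits, from one designated pair of inputs in every dimension.
These schemes certify the states with additional binary measurements. In the sense of
\cite{Li12} they therefore give at most one bit, however large $d$ is.

Here we answer the question of \cite{Li12} in the affirmative and solve the problem of
\cite{MP} asymptotically in $d$ when the number of outcomes is unrestricted. We find
that $2\log_2d-O(1/d)$ bits can be certified for {\it every} pair of inputs. The
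measurements which test the source are then themselves almost uniformly random on
almost $d^2$ outcomes.

We begin with the scenario and the certification parameters. Next we state the result
and prove its upper bounds. We then present the three protocols which give the lower
bounds, and close with a discussion.

\medskip
{\bf Semi-device independent scenario - } The protocol uses two black boxes, with
finite sets of inputs and outcomes.

1. Preparation: on input $a$ the first box emits a state $\rho_a$ on $\mathbb C^d$.

2. Measurement: on input $y$ the second box applies a positive operator valued measure
(POVM) with effects $M_y^b$ and returns $b$.

3. Estimation: the data are used to estimate a linear function of
$P(b|a,y)=\tr(\rho_aM_y^b)$.

4. Generation: as in \cite{Li12,MP}, the randomness of the outcome is measured by
\begin{equation}\label{H}
H_\infty(B|A,Y)=-\log_2\max_{b,a,y}P(b|a,y).
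\end{equation}

We call a choice of states and POVMs a {\it strategy}. The boxes hold no entanglement,
but their strategy may depend on a classical variable $\lambda$, independent of the
inputs and known to the adversary.

\medskip
{\bf Certification parameters - } A witness is a real linear function $T$ of the
probabilities. Let $T^{\max}$ be its maximum in dimension $d$, and let $G(T)$ be the
largest value of $\max_{b,a,y}P(b|a,y)$ among the strategies which attain it. The
quantity tabulated in \cite{Li12} is $-\log_2G(T)$ for the QRAC witnesses. We study
\begin{equation}
H_d=\sup_T\,[-\log_2G(T)],
\end{equation}
where the numbers of inputs and outcomes are arbitrary but finite.

The value $G(T)$ also controls mixtures and nearly optimal strategies. For $\eta>0$,
the strategies with $\max P\ge G(T)+\eta$ form a compact set on which $T<T^{\max}$.
Hence there is a finite $K$ such that every strategy obeys
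$\max P\le G(T)+\eta+K(T^{\max}-T)$. Averaging over $\lambda$ gives
\begin{equation}\label{robust}
\E_\lambda\max_{b,a,y}P_\lambda(b|a,y)\le G(T)+\eta+K(T^{\max}-T^{\rm observed}).
\end{equation}

We will build witnesses in stages, with the help of two lemmas.

{\it Lemma 1.} As $\kappa\downarrow0$, every limit point of maximizers of
$T+\kappa T'$ maximizes $T$, and maximizes $T'$ among the maximizers of $T$.

{\it Proof.} Let $t'$ be the maximum of $T'$ on the maximizers of $T$. A maximizer of
the sum has $T+\kappa T'\ge T^{\max}+\kappa t'$. So $T'\ge t'$ and $T\to T^{\max}$.
$\square$

Call a strategy {\it approachable} if there is a sequence of witnesses $T_n$ whose
maximizers all converge to it, up to unitary or antiunitary transformations. Its
min-entropy (\ref{H}) is then a lower bound on $H_d$.

{\it Lemma 2.} An approachable strategy stays approachable if

(a) its effects span the Hermitian matrices and we add a pure state, or

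(b) its states span the Hermitian matrices and we split an effect as
$M=\sum_jw_j\Pi_j$, with $w_j>0$ and linearly independent rank-one projectors $\Pi_j$.

{\it Proof.} We use $T_n+\kappa_nT'$, where $T_n$ ignores the new state or merges the
new outcomes. By Lemma 1, the old part of each maximizer still converges if
$\kappa_n>0$ is small enough.

(a) Expand the new projector as $\sum c_{by}M^b_y$ and put
$T'=\sum c_{by}P(b|a_{\rm new},y)$. In a maximizer the new state is the top
eigenvector of an operator which tends to this projector.

(b) Expand $\Pi_j=\sum_ac_{ja}\rho_a$ and put $T'=\sum c_{ja}P(j|a,y)$. In a maximizer
the new effects maximize $T'$ among the splittings of their sum $M_n$, and $M_n\to M$.
One such splitting is $M_n^{1/2}E_jM_n^{1/2}$, where $\{E_j\}$ is a POVM with
$M^{1/2}E_jM^{1/2}=w_j\Pi_j$. So every limit $\{M_j'\}$ of the new effects has
$\sum_j\tr(M_j'\Pi_j)\ge\tr M=\sum_j\tr M_j'$. This forces $M_j'\propto\Pi_j$, and
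linear independence fixes the weights. $\square$

Part (b) adapts the method of \cite{Tavakoli,Navascues} for certifying extremal POVMs.

\medskip
{\bf Amount of randomness - } Our main result is the following.

{\it Theorem.} We have $H_d\le2\log_2d$, and

(i) $2-\log_2\Big(1+\sqrt{(5+2\sqrt5)/15}\Big)\le H_2\le\log_2(10/3)$;

(ii) $H_d\ge\log_2\lfloor d^2/2-1\rfloor$ for all $d\ge3$;

(iii) there is an absolute constant $C_0$ such that $H_d\ge\log_2[d(d-C_0)]$ for all
$d>C_0$. Thus $H_d=2\log_2d-O(1/d)$.

In small dimensions this gives
\[
H_2>1.156,\qquad H_3>1.584,\qquad H_4>2.807,\qquad H_5>3.459 .
\]

We first prove the upper bounds. Any witness is maximized at an extreme point $P$ of
the convex hull of the $d$-dimensional correlations. By decomposing the measurements,
we see that $P$ is produced by a strategy with extremal POVMs. An extremal POVM has at
most $d^2$ nonzero effects \cite{DAriano}, so $\max P\ge d^{-2}$. This is the known
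bound $2\log_2d$ \cite{RC}.

Now let $d=2$ and suppose that $\max P<3/10$. Then each POVM has four nonzero effects,
and all their probabilities lie in $(1/10,3/10)$. Let the affine hull of the Bloch
vectors have dimension $k\le3$. Choose affine coordinates in which the ellipsoid of
least volume containing these vectors is the unit ball of $\mathbb R^k$. By John's
theorem \cite{John}, some probability distribution on the vectors has mean $0$ and
covariance $I/k$. The probability of an outcome is an affine function
$f(r)=f_0+v\cdot r$, with $v=0$ if $k=0$. Averaging $(\frac3{10}-f)(f-\frac1{10})>0$ we
get
\[
|v|^2<3\big(\tfrac3{10}-f_0\big)\big(f_0-\tfrac1{10}\big)
=f_0^2-\big(2f_0-\tfrac3{10}\big)^2 .
\]
So $P$ is also produced by the new coordinates, taken as Bloch vectors, and the
positive definite effects $f_0I+v\cdot\vec\sigma$. Moving a small multiple of $I$, of
either sign, from one effect to another shows that $P$ is not extreme. This
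contradiction gives $H_2\le\log_2(10/3)$.

The next three sections prove the lower bounds. Each has its own notation.

\medskip
{\bf Randomness generated by the icosahedral code - } The input of the first box is one
of the $12$ vertices $r$ of a regular icosahedron in the unit sphere. The input $y$ is
one of its $10$ threefold axes. For each axis fix an orthonormal frame $(u_1,u_2,m)$
with $m$ along the axis, and put $t=m\cdot r$. There are four outcomes $b=(k,s)$, with
$k=1,2$ and $s=\pm1$. The witness is
\begin{equation}\label{ico}
T_\epsilon=\E_{r,y}\sum_{k,s}\Big[3(-1)^{k-1}t+15\,\epsilon s\,(u_k\cdot r)\,t^2\Big]
P(k,s|r,y),
\end{equation}
where $\E$ is the uniform average. We show that, as $\epsilon\downarrow0$, all its
maximizers satisfy
\begin{equation}\label{icolimit}
P(k,s|r,y)\to\tfrac14\big[1+(-1)^{k-1}t\big].
\end{equation}
Since $t^2=(5\pm2\sqrt5)/15$, this proves (i). We use the fact that the vertices $r$,
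and also the points $\pm m$, reproduce the spherical averages of polynomials of degree
at most five.

Let $r'$ be the Bloch vector emitted on input $r$. Write the effects as
$w_b(I+n_b\cdot\vec\sigma)$, with $|n_b|\le1$, $\sum w_b=1$ and $\sum w_bn_b=0$. The
coefficients in (\ref{ico}) are odd in $r$, so the axis $y$ contributes
\[
v_y=\sum_bw_b\,n_b\cdot p_b,\qquad p_{k,s}=(-1)^{k-1}h+\epsilon s g_k,\qquad
h=3\,\E_r[t\,r'],\qquad g_k=15\,\E_r[(u_k\cdot r)t^2r'] .
\]
For $r'=r$ we have $h=m$ and $g_k=u_k$. Taking $w_b=1/4$ and $n_b=p_b/|p_b|$ shows that
$T_\epsilon^{\max}\ge\sqrt{1+\epsilon^2}$.

{\it The case $\epsilon=0$.} Put $L=3\,\E\,r'r^T$. Then $h=Lm$, and $Lr$ is the
orthogonal projection of $r'$ on the linear functions of $r$. Hence
\[
T_0^2\le\E_y|h|^2=\E|Lr|^2\le\E|r'|^2\le1 .
\]
If $T_0=1$, then $r'=Lr$ is a unit vector at all vertices, so $L$ is orthogonal.
Moreover $n_{k,s}=(-1)^{k-1}Lm$ whenever $w_{k,s}>0$, and so $w_{k,+}+w_{k,-}=1/2$.
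Every limit of maximizers of $T_\epsilon$ has this form. It remains to prove that
$x_k=w_{k,+}-w_{k,-}\to0$.

{\it Second order expansion.} In a maximizer, each state may be replaced by a pure state
in its support without changing the POVMs or the value. Do so, and apply the orthogonal
transformation which brings $r'$ closest to $r$ in mean square. Then $\delta=r'-r$ tends
to zero and is orthogonal to the rotation fields $r\mapsto\omega\times r$. Put
$\|\delta\|^2=\E|\delta|^2$, $\tau^2=\epsilon^2+\|\delta\|^2$, $\delta h=h-m$ and
$\delta g_k=g_k-u_k$. Then $h\cdot g_k=\gamma_k+O(\tau^2)$, where
\[
\gamma_k=u_k\cdot\delta h+m\cdot\delta g_k
\]
is linear in $\delta$. As $\sum w_bn_b=0$, we may subtract the mean of the $p_b$ in
$v_y$, and the Cauchy--Schwarz inequality gives
$v_y^2\le\sum w_b|p_b|^2-|\sum w_bp_b|^2$. The vector $\sum w_bp_b$ is
$\epsilon(x_1g_1+x_2g_2)$ plus a multiple of $h$, and $(g_1,g_2,h)$ tends to an
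orthonormal frame. Therefore
\begin{align*}
v_y^2&\le|h|^2+\epsilon^2+2\epsilon(x_1\gamma_1-x_2\gamma_2)
-\epsilon^2(x_1^2+x_2^2)+o(\tau^2)\\
&=|h|^2+\epsilon^2+\gamma_1^2+\gamma_2^2-R_y+o(\tau^2),
\end{align*}
with $R_y=(\epsilon x_1-\gamma_1)^2+(\epsilon x_2+\gamma_2)^2$. We also have
\[
2v_y\le|h|+\frac{v_y^2}{|h|},\qquad
2|h|=2+2m\cdot\delta h+\sum_k(u_k\cdot\delta h)^2+o(\tau^2),\qquad
\E_y\,2m\cdot\delta h=\E\,2r\cdot\delta=-\|\delta\|^2 .
\]
Comparing with $\E_yv_y\ge\sqrt{1+\epsilon^2}$ we obtain
\begin{equation}\label{icomain}
\|\delta\|^2+\E_yR_y\le Q_1(\delta)+Q_2(\delta)+o(\tau^2),\qquad
Q_1=\E_y\sum_k(u_k\cdot\delta h)^2,\qquad Q_2=\E_y\sum_k\gamma_k^2 .
\end{equation}

{\it The two quadratic forms.} Up to $O(\tau^2)$, the field $\delta$ is tangent to the
sphere. Both forms depend only on its odd part. They do not depend on the choice of
frames, and they are invariant under the rotation group $A_5$ of the icosahedron, whose
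irreducible representations have dimensions $1,3,3,4,5$.

The odd tangent fields form a space of dimension $12$. It contains the rotations
(dimension $3$) and the shears $\delta=Sr-(r\cdot Sr)r$, with $S$ symmetric and traceless
(dimension $5$). No nonzero tangent field is invariant, so the remaining four dimensions
are irreducible as well. By Schur's lemma the forms do not couple the three spaces, and
each form has a single eigenvalue on each space.

The form $Q_1$ depends on $\delta$ only through the matrix $\E\,\delta r^T$. The
$3\times3$ matrices decompose as $1+3+5$, so $Q_1$ vanishes on the four-dimensional
space. For a shear, $\|\delta\|^2=\tr S^2/5$ and $\delta h=\frac35Sm$, which gives the
eigenvalue $9/25$.

For $Q_2$, write $r=(\alpha,\beta,t)$ in a frame in which a vertex with the largest $t$
has $\beta=0$ and $\alpha>0$. The vertices form four equilateral triangles around $m$.
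The two values $t^2=(5\pm2\sqrt5)/15$ are equally frequent, and
$t(\alpha+\mathrm i\beta)^3=\pm8/45$ with the same sign. Thus
\[
\E t^2=\tfrac13,\quad \E t^4=\tfrac15,\quad \E t^6=\tfrac{17}{135},\quad
\E t^8=\tfrac{161}{2025},\quad \E\,t^3(\alpha+\mathrm i\beta)^3=\tfrac{16\sqrt5}{675},
\]
and $\alpha^2$ averages to $(1-t^2)/2$ on each triangle. For a shear,
$\gamma_1=\frac85S_{13}-15\,\E[\alpha t^3\,r\cdot Sr]$, and similarly for $\gamma_2$.
The moments above give
\[
\gamma_1=\frac{22S_{13}-4\sqrt5\,(S_{11}-S_{22})}{45},\qquad
\gamma_2=\frac{22S_{23}+8\sqrt5\,S_{12}}{45}.
\]
Each of these functionals has squared norm $\frac52\cdot\frac{484+320}{2025}$ with
respect to $\tr S^2/5$. Their sum is the trace of $Q_2$ on the shears, so the eigenvalue
there is $268/675$. On the rotations $\gamma_k=0$. On the whole tangent space, $\gamma_1$
is the scalar product with the tangent part of $3tu_1+15\alpha t^2m$. So the full trace
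of $Q_2$ is
\[
2\,\E\big[9t^2+225\alpha^2t^4-\alpha^2(3t+15t^3)^2\big]=\tfrac{196}{45}.
\]
The eigenvalue on the four-dimensional space is therefore
$\frac14\big(\frac{196}{45}-\frac{268}{135}\big)=\frac{16}{27}$.

It follows that $Q_1+Q_2$ has the eigenvalues $511/675$ on the shears and $16/27$ on the
four-dimensional space. Both are less than one, and $\delta$ has no rotation component.
Hence (\ref{icomain}) gives $\|\delta\|^2+\E_yR_y=o(\tau^2)$, which means that both
terms are $o(\epsilon^2)$. Then $\gamma_k=o(\epsilon)$ and $x_k\to0$. This proves
(\ref{icolimit}). $\square$

\medskip
{\bf Randomness generated by pairwise discrimination - } To prove (ii) we use the
pairwise witness of Navascu\'es {\it et al}.\ \cite{Navascues} and, as in \cite{RC}, only
the overlaps which it certifies. The new point is that, for suitable states, each test
can be passed optimally by a POVM with $2N$ outcomes, all of them unlikely. Here
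$N=\lfloor d^2/2-1\rfloor\ge d$.

Let $e_1,\dots,e_d$ be the standard basis and let $\epsilon>0$ be small. The target
states $\psi_a$ are the projectors on the vectors $e_i$ and $e_i+\epsilon ce_j$, with
$i\ne j$ and $c\in\{\pm1,\pm\mathrm i\}$. They span the Hermitian matrices and their
average is $I/d$. The input $y$ is a pair $a<a'$. Write
\[
\psi_a-\psi_{a'}=D_y(\chi_+\chi_+^\dagger-\chi_-\chi_-^\dagger),\qquad
D_y=\sqrt{1-\tr\psi_a\psi_{a'}},
\]
with $\chi_\pm$ orthonormal.

{\it The measurements.} For each $y$ we construct vectors $\phi_{\pm,t}\perp\chi_\mp$,
$t=1,\dots,N$, such that the operators $\phi\phi^\dagger$ are linearly independent, sum
to $I$, and have diagonal entries at most $1/N+o(1)$ as $\epsilon\to0$.

We first treat the limit $\epsilon\to0$ and ignore independence. Let $f_t$ have the
entries $e^{2\pi\mathrm ikt/N}/\sqrt{2N}$, $k=1,\dots,d$, so that
$\sum_tf_tf_t^\dagger=I/2$. Suppose that the two states tend to different vectors
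$e_i,e_j$. Then $\chi_+\to e_i$ and $\chi_-\to e_j$. We get $\phi_{+,t}$ from $f_t$ by
multiplying entry $i$ by $\sqrt2$ and entry $j$ by $0$, and $\phi_{-,t}$ by doing the
opposite. Suppose instead that both states tend to $e_i$. Then
$\chi_\pm\to(e_i\pm v)/\sqrt2$, where the unit vector $v\perp e_i$ has at most two
nonzero entries. We get $\phi_{\pm,t}$ by replacing entry $i$ of $f_t$ with
$\pm v^\dagger f_t$. In both cases we have a POVM with the required orthogonality and
diagonal entries at most $1/N$. A unitary close to $I$ adapts it to small $\epsilon>0$.

Independence is obtained by an arbitrarily small perturbation. Take a basis of rank-one
projectors for the Hermitian matrices supported on $\{\chi_+,\chi_-\}^\perp$. Extend it
by $2d-3$ such projectors to a basis for $\chi_-^\perp$, and likewise for
$\chi_+^\perp$. This gives $d^2-2\ge2N$ independent projectors, and sharing out the
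common ones puts at least $N$ on each side. So the Gram determinant of the $2N$ operators
is a nonzero polynomial in the vectors $\phi_{\pm,t}\in\chi_\mp^\perp$, and it is nonzero
on a dense set. After the perturbation, $W=\sum\phi\phi^\dagger$ is close to $I$ and
$\chi_+^\dagger W\chi_-=0$. The vectors $W^{-1/2}\phi_{\pm,t}$ define a POVM and are
orthogonal to $W^{1/2}\chi_\mp$. The last two vectors are orthogonal to each other, so a
unitary close to $I$ returns them to the directions $\chi_\mp$.

{\it The witness.} Let $P(+|a,y)=\sum_tP(+,t|a,y)$ and
\[
T=\sum_{y=(a,a')}D_y\,[P(+|a,y)-P(+|a',y)] .
\]
Each bracket is at most $\frac12\|\rho_a-\rho_{a'}\|_1\le\sqrt{1-\tr\rho_a\rho_{a'}}$. If
there are $n$ states, with average $\bar\rho$, then
\[
\sum_{a<a'}(1-\tr\rho_a\rho_{a'})\le\frac{n^2}2(1-\tr\bar\rho^2)
\le\frac{n^2}2\Big(1-\frac1d\Big)=\sum_yD_y^2 .
\]
By Cauchy--Schwarz, $T\le\sum D_y^2$, and the target attains this value. Equality
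requires pure states, $\bar\rho=I/d$ and $\tr\rho_a\rho_{a'}=\tr\psi_a\psi_{a'}$. In every
maximizer, therefore, $\psi_a\mapsto\rho_a$ extends to a linear Hilbert--Schmidt isometry
$\Phi$ with $\Phi(I)=I$.

Write the target effects as $w_{by}\Pi_{by}$, with projectors
$\Pi_{by}=\sum_ac_{aby}\psi_a$, and put $T'=\sum c_{aby}P(b|a,y)$. On the maximizers of
$T$, the input $y$ contributes $\sum_b\tr[M^b_y\Phi(\Pi_{by})]$ to $T'$. Since
$\Phi(\Pi_{by})$ has Hilbert--Schmidt norm one, this is at most $d$, with equality only
if each $M_y^b$ is a multiple of $\Phi(\Pi_{by})$. The target gives equality. Completeness
and linear independence force the multiples to be $w_{by}$, and then the probabilities are
those of the target. These are at most $1/N+o(1)$, so Lemma 1 proves (ii). $\square$

\medskip
{\bf Randomness generated by the phase code - } The last protocol loses one bit, because
discriminating two orthogonal states rules out half of the outcomes. To prove (iii) we use
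a code in which the receiver is asked about one relative phase and is allowed to abstain.
The ideal receiver abstains with probability $1-2/d$. The states and the two-coordinate
effects are of the kind used in the hidden matching problem \cite{BJK}.

Let $d\ge3$. The input of the first box is a vector $z\in\mathbb C^d$ whose entries are
fifth roots of unity, and $\E$ is the average over $z$. The input $y$ consists of a pair
$J=\{i<j\}$ and a phase $c\in\{1,\mathrm i\}$. Put
\[
\chi_\pm=\frac{e_i\pm\bar ce_j}{\sqrt2},\qquad
X=\chi_+\chi_+^\dagger-\chi_-\chi_-^\dagger,\qquad
w=z^\dagger Xz=c\bar z_iz_j+\bar cz_i\bar z_j ,
\]
and let $\Pi$ project on the coordinates outside $J$. The dependence on $y$ is left
implicit. The function $1$ and the $d(d-1)$ functions $w/\sqrt2$ are orthonormal, and
\begin{equation}\label{sums}
\E\,zz^\dagger=I,\qquad\E\,wzz^\dagger=X,\qquad\sum_ywX=2(zz^\dagger-I),\qquad
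\sum_y(I-\Pi)=2(d-1)I .
\end{equation}

{\it Lemma 3.} With outcomes $b\in\{0,\pm1\}$, the witness
\[
T_0=d\sum_y\E\sum_{b=\pm1}\big(bw-\tfrac12\big)P(b|z,y)
\]
has the maximum $d(d-1)$. Up to a unitary or antiunitary transformation, its only
maximizer is $\rho_z=zz^\dagger/d$, $M^\pm_y=\chi_\pm\chi_\pm^\dagger$, $M_y^0=\Pi$.

{\it Proof.} The stated strategy gives $d(d-1)$. In general, put $\bar\rho=\E\rho_z$ and
$R=\E\,w\rho_z$, and invert $\bar\rho$ on its support. Expanding the products shows that
\[
\frac{2T_0}{d}=\sum_y\Big\{\tr(R\bar\rho^{-1}R)
-\sum_{b=0,\pm1}\tr\big[M_y^b(R-b\bar\rho)\bar\rho^{-1}(R-b\bar\rho)\big]\Big\}.
\]
The subtracted terms are nonnegative. (This is an instance of the monotonicity of quantum
$\chi^2$ divergences \cite{Temme}.) Bessel's inequality gives
\begin{equation}\label{bessel}
1+\tfrac12\sum_y\tr(R\bar\rho^{-1}R)\le\E\tr(\rho_z\bar\rho^{-1}\rho_z)
\le\E\tr(\rho_z\bar\rho^{-1})\le d ,
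\end{equation}
so $T_0\le d(d-1)$.

Assume equality. Then $\bar\rho$ is invertible, the states are pure,
$\rho_z=\bar\rho+\frac12\sum_ywR$, and $M_y^b(R-b\bar\rho)=0$. Summing over $b$ gives
$R=(M^+_y-M^-_y)\bar\rho$. As $R$ is Hermitian, the two factors commute. So $\bar\rho$
commutes with every $R$ and hence with every $\rho_z$. The weight of the pure state
$\rho_z$ in an eigenspace of $\bar\rho$ is thus $0$ or $1$. As a function of one $z_k$,
this weight is a trigonometric polynomial of degree at most one which takes some value
three times, so it is constant. Consequently $\bar\rho$ has only one eigenspace and equals
$I/d$. It follows that $dR$ has eigenvalues in $\{0,\pm1\}$, with spectral projectors
$M_y^b$.

Write $d\rho_z=I+\sum_{k\ne l}z_kz_l^{-1}A_{kl}$, where $A_{lk}=A_{kl}^\dagger$ and
$\tr A_{kl}=0$. The $2\times2$ minors of this matrix contain each $z_k$ with exponents
between $-2$ and $2$. They vanish on the fifth roots of unity, so they vanish identically.
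Taking the leading coefficient in $z_k$, we find that for fixed $k$ all linear combinations
of the $A_{kl}$ have rank at most one. Hence there is a unit vector $a_k$ such that either
all $A_{kl}$ have the form $a_k(\cdot)^\dagger$, or all have the form
$(\cdot)a_k^\dagger$. Also, $dR=cA_{ij}+\bar cA_{ji}$ has rank at most two, so
$\tr(dR)^2\le2$. Equality in (\ref{bessel}) forces $\tr(dR)^2=2$ for all $y$. Thus each
$A_{kl}$ has norm one.

If $k$ and $l$ have different forms, then $A_{kl}=A_{lk}^\dagger$ makes $a_k$ and $a_l$
parallel. So if both forms occur, all the $a_k$ are parallel. Then $d\rho_z$ compresses to
the identity on their orthogonal complement, which is impossible for a pure state when
$d\ge3$. After a transposition if necessary, we therefore have
$A_{kl}=\lambda_{kl}a_ka_l^\dagger$ with $|\lambda_{kl}|=1$. The $a_k$ are orthonormal
because $\tr A_{kl}=0$. Purity at $z=(1,\dots,1)$ gives
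$\lambda_{kl}=\lambda_k\bar\lambda_l$, and these phases can be absorbed in the $a_k$.
$\square$

The outcomes $\pm1$ still have probabilities up to $2/d$. Their effects have rank one, so
Lemma 2 cannot split them. The next lemma does, by perturbing the witness.

{\it Lemma 4.} There is an absolute constant $\ell\ge1$ with the following property. Let
$d\ge\ell+3$ and $N=2(d-2-\ell)+1$. Add to the input $y$ a set $L$ of $\ell$ coordinates
outside $J$. Then the strategy with the states $zz^\dagger/d$, the effect $\Pi$, and $N$
copies of each effect $\chi_\pm\chi_\pm^\dagger/N$ is approachable.

{\it Proof.} From now on $\sum_y$ is the sum over $J,c$ combined with the average over $L$,
so (\ref{sums}) and Lemma 3 still hold. The vectors supported outside $J\cup L$ form a real
space of dimension $N-1$. Let $u_1,\dots,u_N$ be unit vectors forming a regular simplex in
it. The outcomes are $0$ and $(\pm,\nu)$, $\nu=1,\dots,N$. Define
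\begin{gather*}
T_\epsilon=d\sum_y\E\sum_bs_bP(b|z,y),\qquad s_0=0,\qquad
s_{\pm,\nu}=\pm w-\tfrac12+\tfrac\epsilon2V_\pm(u_\nu),\\
V_\pm(u)=(2\mp w)\,2\re\big[(z^\dagger u)(\chi_\pm^\dagger z)\big].
\end{gather*}
With $p=z_i$ and $q=\pm cz_j$ we have $\pm w=p\bar q+\bar pq$. Multiplying out gives
\begin{align}
\sqrt2\,V_\pm(u)&=(z^\dagger u)(p+q-p^2\bar q-q^2\bar p)+\text{c.c.},\label{V1}\\
2V_\pm(u)\,z^\dagger\chi_\pm&=(z^\dagger u)(2-p^2\bar q^2-\bar p^2q^2)
+(u^\dagger z)(2\bar p\bar q-\bar p^3q-\bar q^3p).\label{V2}
\end{align}
The factor $2\mp w$ is chosen so that, apart from $2z^\dagger u$, every monomial in
(\ref{V2}) involves exactly three coordinates.

{\it Step 1: a reference strategy.} Monomials in three coordinates are orthogonal to the
entries of $zz^\dagger$. So (\ref{V1}) gives
$\E\,V_\pm(u)zz^\dagger=u\chi_\pm^\dagger+\chi_\pm u^\dagger$. With
$\Lambda=\frac12(1+\epsilon^2)(I-\Pi)$ we then find $\E\,s_bzz^\dagger=\Lambda-\Delta_b$,
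where
\begin{equation}\label{Delta}
\Delta_0=\Lambda,\qquad
\Delta_{\pm,\nu}=\big(2+\tfrac{\epsilon^2}2\big)\chi_\mp\chi_\mp^\dagger
+\tfrac12B_{\pm,\nu}^\dagger B_{\pm,\nu},\qquad
B_{\pm,\nu}=\Pi-\epsilon u_\nu\chi_\pm^\dagger .
\end{equation}
Take the ideal states and the effects
$(\chi_\pm+\epsilon u_\nu)(\chi_\pm+\epsilon u_\nu)^\dagger/N$. For small $\epsilon$ they
are completed to a POVM by $\Pi-\frac{2\epsilon^2}N\sum u_\nu u_\nu^\dagger$. Each effect is
annihilated by its $\Delta_b$, so
\begin{equation}\label{ref}
T_\epsilon^{\max}\ge\sum_y\tr\Lambda=(1+\epsilon^2)d(d-1).
\end{equation}

{\it Step 2: expansion of a maximizer.} Consider maximizers of $T_\epsilon$ with
$\epsilon\downarrow0$. By Lemma 3, the states and the effects summed over $\nu$ converge to
the ideal ones, up to symmetry. It remains to show that $\tr M_y^{\pm,\nu}\to1/N$.

As in the qubit case we may assume that the states are pure, $\rho_z=v_zv_z^\dagger/d$.
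After a transposition if necessary, choose the common unitary and the phases of the $v_z$ to
maximize $\re\E\,z^\dagger v_z$. Then $v_z\to z$, each $z^\dagger v_z$ is real, and
$g=\E\,v_zz^\dagger$ is Hermitian. Write
\[
g=I+A,\qquad v_z=g(z+\zeta_z),\qquad F_b=gM_y^bg,\qquad
\Gamma_y=\sum_b\tr(F_b\Delta_b),\qquad\Gamma=\sum_y\Gamma_y .
\]
Then $\E\,\zeta z^\dagger=0$, $\sum_bF_b=g^2$ and $\Gamma_y\ge0$. Let
$\|\zeta\|^2=\E|\zeta_z|^2$, use the Hilbert--Schmidt norm for matrices, and put
$\tau^2=\epsilon^2+\|A\|^2+\|\zeta\|^2+\Gamma$, which tends to zero. The symbols $O$ and $o$
refer to $\epsilon\to0$ at fixed $d$ and $\ell$. The symbol $\lesssim$ hides only absolute
constants, {\it independent of $d$ and $\ell$}.

From $\E|v_z|^2=d$ we get $\tr g^2=d-\|\zeta\|^2+o(\tau^2)$. From
$z^\dagger v_z=d-|v_z-z|^2/2$ we get $z^\dagger\zeta_z=-z^\dagger Az+O(\tau^2)$. Averaging
this relation and its square gives
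\[
\tr A=O(\tau^2),\qquad\E|z^\dagger\zeta|^2\le\|A\|^2+o(\tau^2).
\]
Split $T_\epsilon=\sum_{y,b}\E\,s_b(z+\zeta)^\dagger F_b(z+\zeta)$ into its parts
$I_0,I_1,I_2$ of degree $0,1,2$ in $\zeta$. In $I_2$ we may use the limiting coefficients
and the limiting summed effects. By (\ref{sums}),
\begin{align*}
I_0&=\sum_y\tr(\Lambda g^2)-\Gamma
=(1+\epsilon^2)d(d-1)-(d-1)\|\zeta\|^2-\Gamma+o(\tau^2),\\
I_2&=\E\,\zeta^\dagger[2zz^\dagger-(d+1)I]\zeta+o(\tau^2)
\le2\|A\|^2-(d+1)\|\zeta\|^2+o(\tau^2).
\end{align*}
Comparison with (\ref{ref}) yields
\begin{equation}\label{main}
2d\|\zeta\|^2+\Gamma\le2\|A\|^2+I_1+o(\tau^2).
\end{equation}
We now bound the two terms on the right.

{\it Step 3: the effects and the matrix $A$.} Fix $y$ and a sign. Abbreviate
$\chi=\chi_\pm$, $\chi'=\chi_\mp$, $F=\sum_\nu F_{\pm,\nu}$, and put
\[
\xi=F\chi-\chi,\qquad\mu_\nu=\chi^\dagger F_{\pm,\nu}\chi,\qquad
x=\epsilon\sum_\nu\mu_\nu u_\nu .
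\]
By (\ref{Delta}), the three numbers $\chi^\dagger(g^2-F)\chi$, $\chi'^\dagger F\chi'$ and
$\sum_\nu\tr(B_{\pm,\nu}F_{\pm,\nu}B_{\pm,\nu}^\dagger)$ are $\lesssim\Gamma_y$. In
particular, the compression of $F$ to $\chi^\perp$ is $O(\tau^2)$. Note that
$0\le F\le g^2\le2I$ for small $\epsilon$, and that
$\Pi\xi-x=\sum_\nu B_{\pm,\nu}F_{\pm,\nu}\chi$. The Cauchy--Schwarz inequality turns the
three bounds into
\begin{equation}\label{dev}
|\xi-2A\chi|^2+|\chi'^\dagger\xi|^2+|\Pi\xi-x|^2\lesssim\Gamma_y+o(\tau^2).
\end{equation}
The vector $x$ vanishes on $L$, and $\re\chi'^\dagger A\chi=(A_{ii}-A_{jj})/2$. So
(\ref{dev}), used for both signs, gives
\[
\sum_{k\in L}\big(|A_{ki}|^2+|A_{kj}|^2\big)+(A_{ii}-A_{jj})^2\lesssim\Gamma_y+o(\tau^2).
\]
Under $\sum_y$ the left side becomes
$2\ell\sum_{k\ne i}|A_{ki}|^2+2d\sum_iA_{ii}^2-2(\tr A)^2$. Hence
\begin{equation}\label{A}
\|A\|^2\lesssim\Gamma/\ell+o(\tau^2).
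\end{equation}
Since $\sum_{y,\pm}|A\chi|^2=2(d-1)\|A\|^2$, it follows from (\ref{dev}) and (\ref{A}) that
\begin{equation}\label{xi}
\sum_{y,\pm}\big(|\xi|^2+|x|^2\big)\lesssim d\,\Gamma/\ell+o(\tau^2).
\end{equation}

{\it Step 4: the term $I_1$.} The constant $-\frac12$ in $s_b$ does not contribute, because
$\E\,\zeta z^\dagger=0$. Also $F_{\pm,\nu}=\mu_\nu\chi\chi^\dagger+O(\tau)$, and $V_\pm$ is
real linear. With $K_y=\E\,w\zeta z^\dagger$ we get
\begin{equation}\label{I1}
I_1=\re\sum_{y,\pm}\Big\{\pm2\tr(FK_y)
+\E\big[V_\pm(x)(z^\dagger\chi)(\chi^\dagger\zeta)\big]\Big\}+o(\tau^2).
\end{equation}

In the first term insert
$F=\chi\chi^\dagger+\xi\chi^\dagger+\chi\xi^\dagger-(\chi^\dagger\xi)\chi\chi^\dagger
+O(\tau^2)$. The leading part cancels, since
$\sum_y\tr(XK_y)=2(d-1)\E\,z^\dagger\zeta=0$ by (\ref{sums}). The rest is
$\lesssim|\xi|\,\|K_y\|+o(\tau^2)$ for each $y$ and sign. Up to phases, the entry
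$(K_y)_{kl}$ is the sum of the Fourier coefficients of the $k$th component of $\zeta$ at
$z_iz_l\bar z_j$ and at $z_jz_l\bar z_i$. The coefficient at $z_iz_l\bar z_j$ vanishes for
$l=j$, again because $\E\,\zeta z^\dagger=0$. For $l\ne j$, the monomial determines $j$ and
$\{i,l\}$. Parseval's identity therefore gives $\sum_y\|K_y\|^2\lesssim\|\zeta\|^2$.

For the second term, let $\zeta^J$ be the part of the Fourier expansion of $\zeta$ whose
monomials involve both coordinates of $J$ and exactly one more. The part $2z^\dagger x$ of
(\ref{V2}) contributes zero. The remaining part has root mean square $\lesssim|x|$ and pairs
only with $\zeta^J$. So the term is $\lesssim|x|\,\|\zeta^J\|$. A triple contains three
pairs, so $\sum_y\|\zeta^J\|^2\lesssim\|\zeta\|^2$.

These estimates and (\ref{xi}) give
$|I_1|\lesssim\|\zeta\|\sqrt{d\,\Gamma/\ell}+o(\tau^2)$. Thus
$I_1\le d\|\zeta\|^2+C_1\Gamma/\ell+o(\tau^2)$ with an absolute constant $C_1$.

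{\it Step 5: conclusion.} Inserting this bound and (\ref{A}) into (\ref{main}), we obtain
\[
d\|\zeta\|^2+\Gamma\le C_2\Gamma/\ell+o(\tau^2),
\]
with $C_2$ absolute. Fix an integer $\ell\ge2C_2$. Then $\|\zeta\|^2$, $\Gamma$ and $\|A\|^2$
are $o(\tau^2)$, and hence $o(\epsilon^2)$. By (\ref{xi}), $x=o(\epsilon)$, that is,
$\sum\mu_\nu u_\nu\to0$. Also $\sum\mu_\nu\to1$. The $u_\nu$ are affinely independent and
sum to zero, so $\mu_\nu\to1/N$. $\square$

We can now finish the proof of (iii). The effects in Lemma 4 span the Hermitian matrices,
since their combinations include all $X$ and all $e_ie_i^\dagger+e_je_j^\dagger$. Any open set
of pure states spans these matrices too. By Lemma 2(a) we may therefore add a spanning set of
states arbitrarily close to the states $zz^\dagger/d$.

Next write each $\Pi$ as the sum of $d-2$ copies of every $e_ke_k^\dagger/(d-2)$,
$k\notin J$. Perturb the corresponding $(d-2)^2$ vectors within the range of $\Pi$ so that
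their projectors become linearly independent. Restore the sum $\Pi$ by conjugating with the
inverse square root of the new sum. By Lemma 2(b), the resulting strategy is approachable. Up
to an arbitrarily small error, its probabilities are at most
\[
\max\Big\{\frac2{dN},\ \frac1{d(d-2)}\Big\}\le\frac1{d(d-\ell-2)} .
\]
This proves (iii) with $C_0=\ell+2$. $\square$

\medskip
{\bf Discussion - } We have shown that the value $0.3425$ of the $3\to1$ QRAC is a limit of
binary outcomes only. With the same qubit, the same assumptions and the same figure of merit,
four outcomes give more than three times as much randomness. For a qubit, the demand that all
inputs be random has a real cost, because $H_2\le\log_2(10/3)$ while a single pair of inputs
can give two bits \cite{RC}. This cost vanishes as $d$ grows.

The mechanism has a simple description. The icosahedral and phase measurements are close to a
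projective measurement followed by the throw of a die. An actual die would be worthless, since
the adversary could fix it in advance. But once the effects belonging to its faces point in
slightly different directions, completeness of the POVM ties their weights to the states. The
adversary can then load the die only by deforming the states or the directions of the effects.
Inequalities (\ref{icomain}) and (\ref{main}), with the estimates that follow them, show that
for our codes this lowers the witness by more than it gains.

Our lower bounds are approached by witnesses with small parameters and, like the values
tabulated in \cite{Li12}, they refer to the maximal value of the witness. Inequality
(\ref{robust}) gives a nonzero tolerance to noise, but we have not quantified it and expect it
to be small. We have not evaluated $C_0$ either. The side information is classical throughout,
and for qubits no randomness can be certified if the adversary may entangle the boxes
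\cite{RC}. The exact value of $H_2$, the true order of the gap $2\log_2d-H_d$, and versions of
these protocols with good noise tolerance remain open.

\end{document}
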